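\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Free}{\mathsf{Free}}
\renewcommand{\epsilon}{\varepsilon}

\title[Embedding Borel graphs into grids by greedy ball carving]{Embedding Borel graphs of polynomial growth into grids\\ by greedy ball carving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Yu proved that a Borel graph of asymptotic growth rate $\rho<\infty$ has a Borel $1$-Lipschitz map to the shift graph of $\Z^n$, with $n=O_\epsilon(\rho)$, under which every large distance $d$ remains at least $d^{1-\epsilon}$. Their argument applies the Borel Lov\'asz Local Lemma twice and passes through nested sequences of strong padded decompositions. We give a short deterministic proof that uses none of these tools. Its main step is a greedy ball carving in which the weight of a vertex is the number of vertices from which it has yet to be separated. We also recover the explicit and the injective forms of the theorem, with smaller constants.
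\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Graphs of polynomial growth}

The subject of this paper is the problem of placing a graph inside a grid when all that is known about the graph is a bound on the sizes of its balls. For a simple graph $G$, we write $V$ for the vertex set and $d$ for the path metric, which takes the value $\infty$ between different components. The notation $u\sim v$ means $d(u,v)<\infty$. The closed $r$-neighborhood of a vertex $u$ or a set $S$ is $B(u,r)$ or $B(S,r)$. Radii need not be integers, and $\log$ is the natural logarithm.

\begin{defn}[Growth rates]
Put $\gamma(r):=\sup_{u\in V}|B(u,r)|$. The \textbf{asymptotic} and \textbf{exact growth rates} of $G$ are, respectively,
\[
\limsup_{r\to\infty}\frac{\log\gamma(r)}{\log(r+1)}\qquad\text{and}\qquad \sup_{r\ge1}\frac{\log\gamma(r)}{\log(r+1)}.
\]
When these are finite, $G$ has \textbf{polynomial growth}. Following \cite{BY25}, we call $G$ a \textbf{$(b,r_0)$-graph} if $\gamma(r)\le r^b$ for every $r\ge r_0$.
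\end{defn}

Krauthgamer and Lee \cite{KL07} showed that a finite graph of exact growth rate $\rho$ has an injective $1$-Lipschitz map to $(\Z^n,\|\cdot\|_\infty)$ with $n=O(\rho\log\rho)$. Papasoglu \cite{Pap21} asked whether graphs of polynomial growth have \emph{coarse} embeddings into grids, which must in addition keep distant vertices far apart. Bernshteyn and Yu \cite{BY25} proved that they do, even in the Borel setting.

\subsection{Borel maps to grid graphs}

A graph is \textbf{Borel} if $V$ is a standard Borel space and adjacency is a Borel subset of $V^2$. The group $\Z^n$ acts on $2^{\Z^n}$ by $(z\cdot x)(z'):=x(z'+z)$, and $\Free(2^{\Z^n})$ is the set of points with trivial stabilizer. For two such points, $\dist_\infty(x,y)$ equals $\|z\|_\infty$ if $y=z\cdot x$, and $\infty$ if the orbits of $x$ and $y$ differ. Each orbit is thus a copy of $(\Z^n,\|\cdot\|_\infty)$. Here is the main theorem of \cite{BY25}.

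\begin{theo}[{Bernshteyn--Yu \cite[Theorem 1.6]{BY25}}]\label{theo:BY}
Suppose that $\epsilon>0$ and that $G$ is a Borel graph of finite asymptotic growth rate $\rho$. Then, for some $n=O_\epsilon(\rho)$, a Borel map $f\colon V\to\Free(2^{\Z^n})$ satisfies
\[
d(u,v)\,\ge\,\dist_\infty(f(u),f(v))\,=\,\Omega_{G,\epsilon}\big(d(u,v)^{1-\epsilon}\big)\qquad(u,v\in V).
\]
\end{theo}

As in the explicit version \cite[Theorem 5.7]{BY25}, the lower bound concerns large distances, and $O_\epsilon(\rho)$ stands for $O_\epsilon(\max\{\rho,1\})$. We give a new proof of Theorem~\ref{theo:BY} in the following form.

\begin{theo}[Explicit form of Theorem~\ref{theo:BY}]\label{theo:main}
Let $b,r_0\ge1$ and $0<\epsilon\le1/2$, and let $G$ be a Borel $(b,r_0)$-graph. Let
\[
n\,:=\,\left\lceil\frac{2500\,b\log(1/\epsilon)}{\epsilon^2}\right\rceil\qquad\text{and}\qquad R\,:=\,\max\left\{r_0,\ \left(\frac{49b}{\epsilon}\right)^{16/\epsilon}\right\}.
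\]
There is a Borel map $f\colon V\to\Free(2^{\Z^n})$ such that, for all $u,v\in V$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dist_\infty(f(u),f(v))\le d(u,v)$;
\item\label{item:lower} if $R\le d(u,v)\le\infty$, then $\dist_\infty(f(u),f(v))\ge d(u,v)^{1-\epsilon}$.
\end{enumerate}
\end{theo}

A graph of asymptotic growth rate $\rho$ is a $(\rho+1,r_0)$-graph for some $r_0$, and decreasing $\epsilon$ only strengthens the lower bound. Hence Theorem~\ref{theo:main} implies Theorem~\ref{theo:BY}. For comparison, \cite[Theorem 5.7]{BY25} has $10^7$ in place of $2500$, and its threshold is $\max\{r_0^{15/\epsilon},(10^7b/\epsilon)^{3000/\epsilon^2}\}$. The injective embeddings of \cite{BY25} are recovered in \S\ref{sec:injective}.

\subsection{Earlier work}

The proof in \cite{BY25} builds on the work of Rao \cite{Rao99} and Krauthgamer and Lee \cite{KL07}. It first obtains padded decompositions from a randomized ball carving and the Borel Local Lemma of Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros \cite{CGMPT}. The decompositions are then strengthened, so that each vertex is padded in most layers, and made nested across scales. Finally, the Local Lemma is applied again, at each scale in turn, to choose functions on quotient graphs. The sequel \cite{BY24} uses the resulting theorem as a black box.

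Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS26} recently showed that deterministic ball carving can replace the Local Lemma in the construction of Borel covers, with applications to hyperfiniteness and F{\o}lner tilings. Their work is the closest precedent for \S\ref{sec:terraces}. In the scheme just described, such covers address the first stage, but the other stages remain.

Several of our ingredients are borrowed. Growing a ball until its boundary is light goes back to Awerbuch \cite{Awe85}; see Leighton and Rao \cite{LR99} for weighted versions and Linial and Saks \cite{LS93} for repeating the process on what is left over. Bump functions on labeled, well separated sets, with the scales sorted into residue classes, are familiar from Assouad's embedding theorem \cite{Ass83}. From \cite{BY25} we take the use of cocycles, and the idea that functions which vanish near cluster boundaries and are constant on smaller clusters can be summed without increasing the Lipschitz constant. Lemma~\ref{lemma:realize} is a special case of the results in \cite[\S4]{BY25}, for which we give a direct proof, and \S\ref{sec:injective} follows \cite[\S6]{BY25}. No result of \cite{BY25} or \cite{GMRS26} is assumed.

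\subsection{A road map}

The simplification comes from two changes, made in \S\ref{sec:terraces} and \S\ref{sec:cocycles} respectively.

\subsubsection*{Weighting by unseparated pairs}
We never construct a cover of $V$. Instead, we keep a list of the pairs at a given distance scale that no coordinate separates yet, and we weight each vertex by the number of listed pairs containing it. One greedy pass chooses clusters and assigns heights to them, both by the pigeonhole principle. The resulting function, which we call a \emph{terrace}, separates all but a polynomially small fraction of the list, in a local sense. After $O(b/\epsilon)$ passes the list is empty. This replaces both applications of the Local Lemma.

\subsubsection*{Making the scales independent}
Terraces change value slowly. As a result, terraces built independently at widely spaced scales can be combined into one $1$-Lipschitz integer cocycle that approximates each of them at its own scale. No nesting has to be arranged in advance, and a single separating coordinate suffices for each pair. Theorem~\ref{theo:main} is assembled from these pieces in \S\ref{sec:coarse}.

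\section{Terraces}\label{sec:terraces}

\subsection{Some background facts}

Apart from the existence of a Borel injection of any standard Borel space into $2^\N$, we need two standard results.

\begin{theo}[{Luzin--Novikov \cite[Theorem 18.10]{Kec95}}]\label{theo:LN}
If $X,Y$ are standard Borel spaces, then a Borel subset of $X\times Y$ with countable sections over $X$ is a countable union of graphs of Borel functions defined on Borel subsets of $X$.
\end{theo}

\begin{theo}[{Kechris--Solecki--Todorcevic \cite[Proposition 4.6]{KST99}}]\label{theo:KST}
A Borel graph whose degrees are at most $\Delta\in\N$ has a Borel proper coloring with $\Delta+1$ colors.
\end{theo}

By Theorem~\ref{theo:LN}, in a locally finite Borel graph the metric $d$ is Borel, and quantifying over the vertices of a component preserves Borelness. Our constructions use explicit rules with only such quantifiers, so they produce Borel objects.

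From now on, $G$, $b$, $r_0$, $\epsilon$, $n$, and $R$ are as in Theorem~\ref{theo:main}. We set
\[
a:=8/\epsilon,\qquad m:=\lceil 6ab\rceil,\qquad Q:=\max\{m^2,\,r_0^{1/a}\}.
\]
A \textbf{scale} is any real number $q\ge Q$. Note that $a\ge16$ and $q\ge m^2\ge96^2$, and that the bound $\gamma(r)\le r^b$ holds for all $r\ge q^a$.

\subsection{A greedy ball carving construction}

\begin{defn}[Terraces]
Let $q$ be a scale. A \textbf{$q$-terrace} is a pair of Borel maps $\psi\colon V\to\N$ and $\sigma\colon V\to V$ such that, for all $u,v\in V$:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $\psi(u)\le q^a$ and $d(u,\sigma(u))\le q^a$;
\item\label{T2} if $d(u,v)\le q$ and $\psi(u)\ne\psi(v)$, then $|\psi(u)-\psi(v)|=1$ and $\sigma(u)=\sigma(v)$.
\end{enumerate}
The terrace \textbf{separates} $u$ and $v$ if $|\psi(u)-\psi(v)|\ge q^{a-6}-1$.
\end{defn}

One should picture $\psi$ as a landscape of isolated flat-topped hills with wide steps, and $\sigma$ as the map that collapses each hill, together with a margin around it, to a point.

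For a graph $H$ on $V$ and a finite set $S\subseteq V$, write $\deg_H(S):=\sum_{u\in S}\deg_H(u)$. Distances and balls always refer to $G$.

\begin{lemma}[One terrace separates most pairs]\label{lemma:carve}
Let $q$ be a scale and put $L:=q^{a+1}$. Let $H$ be a Borel graph on $V$ each of whose edges $uv$ satisfies $q^a\le d(u,v)\le L$. Then there is a $q$-terrace such that the graph $H'$ of those edges of $H$ whose ends it does not separate satisfies
\begin{equation}\label{eq:decay}
\deg_{H'}(S)\,\le\,\frac4q\,\deg_H\big(B(S,2L)\big)\qquad\text{for every finite }S\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}
Write $w:=\deg_H$ and $s:=q^{a-3}$. Theorem~\ref{theo:KST}, applied to the graph joining distinct vertices at distance at most $2L$, partitions $V$ into Borel sets $I_1,\ldots,I_N$ such that distinct vertices of the same set are more than $2L$ apart.

\medskip\noindent\emph{Clusters and labels.}
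We proceed in $N$ rounds, maintaining a set $U$ of remaining vertices. Initially $U=V$. In round $t$, every $x\in I_t$, whether or not it remains in $U$, makes two choices.
\begin{itemize}
\item Let $W_i:=w(U\cap B(x,is))$, and take the least integer $j\ge0$ with $W_{j+1}\le(1+1/q)W_j$. The \textbf{cluster} and the \textbf{moat} of $x$ are the possibly empty sets
\[
C_x:=U\cap B(x,js),\qquad M_x:=\big(U\cap B(x,(j+1)s)\big)\setminus C_x.
\]
\item Take the least \textbf{label} $h(x)\in\{1,\ldots,\lceil q\rceil\}$ that minimizes the number of \textbf{conflicts at $x$}. These are the edges of $H$ joining $C_x$ to a cluster $C_y$ from an earlier round with $h(y)=h(x)$.
\end{itemize}
At the end of the round, all the new clusters and moats are removed from $U$.

We claim that $j$ exists and that $j+1\le q^2$. Otherwise $W_{i+1}>(1+1/q)W_i$ for all $0\le i<J:=\lfloor q^2\rfloor$. Then the integer $W_1$ is at least $1$, and since $(1+1/q)^q\ge2$,
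\[
W_J\,\ge\,(1+1/q)^{J-1}\,\ge\,2^{(J-1)/q}\,>\,2^{q/2}.
\]
But $B(x,Js)\subseteq B(x,L)$ has at most $L^b$ vertices, each of $H$-degree at most $L^b$. As $m\le\sqrt q$ and $\log_2q\le\sqrt q$, this gives $W_J\le L^{2b}\le q^{m/2}\le2^{q/2}$, a contradiction.

The construction has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $C_x\cup M_x\subseteq B(x,q^{a-1})$, by the claim. Consequently, the sets removed by different centers in one round are more than $2L-2q^{a-1}\ge L$ apart.
\item\label{b} The clusters and moats partition $V$, because each vertex is removed no later than in its own round.
\item\label{c} If $x\ne y$, then $d(C_x,C_y)>s$. Within a round this follows from \ref{a}. If $x$ comes earlier than $y$, then $C_x\subseteq B(x,js)$, while $C_y$ misses $B(x,(j+1)s)$.
\item\label{d} $w(M_x)\le w(C_x)/q$, by the choice of $j$. There are also at most $w(C_x)/q$ conflicts at $x$, since each edge leaving $C_x$ is a conflict for at most one of the $\lceil q\rceil$ labels.
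\end{enumerate}

\medskip\noindent\emph{The terrace.}
If $d(u,C_x)\le s/2$ for some $x$, which is then unique by \ref{c}, put
\[
\sigma(u):=x,\qquad \psi(u):=\max\left\{0,\ \left\lfloor h(x)\,q^{a-6}-\frac{d(u,C_x)}{q}\right\rfloor\right\}.
\]
For all other $u$, put $\sigma(u):=u$ and $\psi(u):=0$. Property \ref{T1} holds because $\psi(u)\le2q^{a-5}$ and $d(u,\sigma(u))\le s/2+q^{a-1}$. For \ref{T2}, suppose that $d(u,v)\le q$ and $\psi(u)>\psi(v)$, and let $x:=\sigma(u)$. Since $\psi(u)>0$, we have $d(u,C_x)\le2q^{a-4}$, so $d(v,C_x)\le2q^{a-4}+q\le s/2$. Thus $\sigma(v)=x$ and the displayed formula applies to both vertices. Their distances to $C_x$ differ by at most $q$, so $\psi(u)-\psi(v)=1$.

\medskip\noindent\emph{Counting unseparated edges.}
\textbf{Charge} an edge of $H$ to $x$ if it has an end in $M_x$ or is a conflict at $x$. By \ref{d}, at most $(2/q)\,w(C_x)$ edges are charged to $x$.

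Every edge $uv$ of $H'$ is charged to some vertex. Indeed, if neither end lies in a moat, then $u\in C_x$ and $v\in C_y$ for some $x$ and $y$. Since $2q^{a-1}<d(u,v)\le L$, property \ref{a} shows that $x\ne y$ and that $x$ and $y$ belong to different rounds. The values $\psi(u)=\lfloor h(x)q^{a-6}\rfloor$ and $\psi(v)=\lfloor h(y)q^{a-6}\rfloor$ differ by less than $q^{a-6}-1$, which forces $h(x)=h(y)$. So $uv$ is a conflict at the later of $x$ and $y$.

An edge charged to $x$ has an end in $B(x,q^{a-1})$. If it also has an end in $S$, then
\[
C_x\,\subseteq\, B(S,L+2q^{a-1})\,\subseteq\, B(S,2L).
\]
The clusters are disjoint, so at most $(2/q)\,w(B(S,2L))$ edges of $H'$ have an end in $S$. Each contributes at most $2$ to $\deg_{H'}(S)$, and \eqref{eq:decay} follows.
\end{proof}

\subsection{Separating all pairs at one scale}

Each use of \eqref{eq:decay} gains a factor of $4/q$, whereas the cost in radius is only additive. Polynomial growth therefore bounds the number of uses independently of $q$.

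\begin{theo}\label{theo:scale}
For every scale $q$, there are $m$ many $q$-terraces such that each pair $u,v$ with $q^a\le d(u,v)\le q^{a+1}$ is separated by at least one of them.
\end{theo}

\begin{proof}
Let $L:=q^{a+1}$, and let $H_0$ be the graph whose edges are all these pairs. Apply Lemma~\ref{lemma:carve} $m$ times, setting $H_{i+1}:=H_i'$. For every vertex $u$, iterating \eqref{eq:decay} gives
\[
\deg_{H_m}(u)\,\le\,\left(\frac4q\right)^m\deg_{H_0}\big(B(u,2mL)\big)\,\le\,\left(\frac4q\right)^m(2mL)^bL^b\,\le\,q^{-m/2}\,q^{(2a+3)b}\,<\,1.
\]
Here we used $4/q\le q^{-1/2}$, $2m\le q$, and $m/2\ge3ab>(2a+3)b$. Thus $H_m$ has no edges.
\end{proof}

\section{Cocycles}\label{sec:cocycles}

\begin{defn}[Cocycles]
A \textbf{$\Z^k$-cocycle} is a function $\delta$ from $\{(u,v):u\sim v\}$ to $\Z^k$ such that $\delta(u,v)+\delta(v,w)=\delta(u,w)$ whenever $u\sim v\sim w$. In particular, $\delta(u,u)=0$.
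\end{defn}

\subsection{Combining terraces}

\begin{lemma}[From terraces to a cocycle]\label{lemma:glue}
Let $p_0,p_1,\ldots$ be scales with $p_{k+1}\ge p_k^{a+2}$, and let $(\psi_k,\sigma_k)$ be a $p_k$-terrace for each $k$. Then there is a Borel $\Z$-cocycle $\delta$ such that, for all $u\sim v$ and all $k$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{g1} $|\delta(u,v)|\le d(u,v)$;
\item\label{g2} if $d(u,v)\le p_k^{a+1}$, then $\big|\delta(u,v)-(\psi_k(v)-\psi_k(u))\big|\le p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\pi_0:=\mathrm{id}_V$ and $\pi_{k+1}:=\sigma_k\circ\pi_k$. Since $p_k/4+p_k^a\le p_{k+1}/4$, induction and \ref{T1} give
\begin{equation}\label{eq:drift}
d(u,\pi_k(u))\,\le\,\sum_{j<k}p_j^a\,\le\,\frac{p_k}{4}.
\end{equation}
Let $\delta_k(u,v):=\psi_k(\pi_k(v))-\psi_k(\pi_k(u))$. We claim that
\begin{equation}\label{eq:tail}
d(u,v)\le p_k/2\quad\Longrightarrow\quad\sum_{j\ge k}|\delta_j(u,v)|\le1.
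\end{equation}
To see this, consider the least $j\ge k$ with $\delta_j(u,v)\ne0$, if there is one. By \eqref{eq:drift}, $d(\pi_j(u),\pi_j(v))\le p_j$. So \ref{T2} yields $|\delta_j(u,v)|=1$ and $\pi_{j+1}(u)=\pi_{j+1}(v)$. Then $\pi_i(u)=\pi_i(v)$ for all $i>j$, and all later terms vanish.

By \eqref{eq:tail}, the sum $\delta:=\sum_k\delta_k$ has finitely many nonzero terms at each pair $u\sim v$, so it defines a Borel cocycle. The case $k=0$ of \eqref{eq:tail} shows that $|\delta|\le1$ on the edges of $G$. Summing along a shortest path gives \ref{g1}.

For \ref{g2}, we split the sum at $k$. The terms with $j<k$ contribute at most $\sum_{j<k}p_j^a\le p_k/4$ in absolute value, by \ref{T1}. The term $\delta_k(u,v)$ is within $2$ of $\psi_k(v)-\psi_k(u)$, by \eqref{eq:drift} and \ref{T2}. The terms with $j>k$ contribute at most $1$, by \eqref{eq:tail} and the inequality $p_k^{a+1}\le p_{k+1}/2$. The total error is at most $p_k/4+3\le p_k$.
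\end{proof}

\subsection{Realizing cocycles in the shift}

To turn a cocycle into a map, we let each vertex write down, at every point of the grid, the set of vertices that it sees there.

\begin{lemma}[From a cocycle to a map]\label{lemma:realize}
Let $\delta$ be a Borel $\Z^k$-cocycle such that $\{v\sim u:\delta(u,v)=0\}$ is finite for every $u$. Then there is a Borel map $f\colon V\to\Free(2^{\Z^{k+1}})$ such that $\dist_\infty(f(u),f(v))$ equals $\|\delta(u,v)\|_\infty$ when $u\sim v$, and $\infty$ otherwise.
\end{lemma}

\begin{proof}
For $z\in\Z^k$, let $F_u(z):=\{v\sim u:\delta(u,v)=z\}$. The cocycle identity gives
\begin{equation}\label{eq:shift}
F_v(z)\,=\,F_u(z+\delta(u,v))\qquad\text{whenever }u\sim v.
\end{equation}
In particular, $F_u(z)$ is either empty or equal to $F_v(0)$ for some $v$, so it is finite. Fix a Borel injection $\kappa$ of the standard Borel space of finite subsets of $V$ into the set of sequences in $2^\Z$ that are $0$ at every negative position and $1$ at position $0$. Define a Borel map $f\colon V\to2^{\Z^k\times\Z}$ by
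\[
f(u)(z,i)\,:=\,\kappa(F_u(z))(i).
\]
We claim that
\[
(z,i)\cdot f(u)=f(v)\quad\Longleftrightarrow\quad i=0,\ \ u\sim v,\ \text{ and }\ z=\delta(u,v).
\]
The implication from right to left is \eqref{eq:shift}. Conversely, restricting the left-hand equality to $\{0\}\times\Z$ gives $\kappa(F_u(z))(i'+i)=\kappa(F_v(0))(i')$ for all $i'\in\Z$. Comparing the positions of the first $1$ shows that $i=0$. Hence $F_u(z)=F_v(0)\ni v$, which proves the claim. Taking $u=v$ shows that $f(u)$ has trivial stabilizer, and the general case gives the formula for $\dist_\infty$.
\end{proof}

\section{Coarse embeddings}\label{sec:coarse}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $t\in\N$, let $q_t:=Q^{(1+1/a)^t}$. Then $q_t^{a+1}=q_{t+1}^a$, so the intervals $[q_t^a,q_t^{a+1}]$ cover $[Q^a,\infty)$. Since $m\le49b/\epsilon$, we have $Q^a=\max\{m^{2a},r_0\}\le R$. For each $t$, let $(\psi_{t,i},\sigma_{t,i})$, $1\le i\le m$, be the $q_t$-terraces given by Theorem~\ref{theo:scale}.

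Put $\ell:=\lceil a\log_2(a+2)\rceil$. As $(1+1/a)^\ell\ge2^{\ell/a}\ge a+2$, we have $q_{t+\ell}\ge q_t^{a+2}$. For each $0\le j<\ell$ and $1\le i\le m$, we may therefore apply Lemma~\ref{lemma:glue} to the terraces $(\psi_{t,i},\sigma_{t,i})$ with $t=j,\,j+\ell,\,j+2\ell,\ldots$, obtaining a cocycle $\delta^{j,i}$. These are the coordinates of a Borel $\Z^{\ell m}$-cocycle $\delta$ with
\[
\|\delta(u,v)\|_\infty\,\le\,d(u,v)\qquad\text{for all }u\sim v.
\]

Now suppose that $R\le d(u,v)<\infty$. Choose $t$ so that $q:=q_t$ satisfies $q^a\le d(u,v)\le q^{a+1}$, and choose $i$ so that $(\psi_{t,i},\sigma_{t,i})$ separates $u$ and $v$. Let $j$ be the residue of $t$ modulo $\ell$. By Lemma~\ref{lemma:glue}\ref{g2} and the identity $a\epsilon=8$,
\[
\|\delta(u,v)\|_\infty\,\ge\,|\delta^{j,i}(u,v)|\,\ge\,q^{a-6}-1-q\,\ge\,q^{a-7}\,\ge\,q^{(a+1)(1-\epsilon)}\,\ge\,d(u,v)^{1-\epsilon}.
\]
In particular, $\{v\sim u:\delta(u,v)=0\}$ is contained in the finite set $B(u,R)$.

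Finally, $a+2\le9/\epsilon$ and $\log_2(1/\epsilon)\ge1$ give $\ell\le34\log_2(1/\epsilon)/\epsilon$, whence
\[
\ell m+1\,\le\,\frac{1667\,b\log_2(1/\epsilon)}{\epsilon^2}\,\le\,n.
\]
Append zero coordinates to make $\delta$ a $\Z^{n-1}$-cocycle. Lemma~\ref{lemma:realize} now provides the required map $f$, including the case $d(u,v)=\infty$ of \ref{item:lower}.
\end{proof}

\section{Injective coarse embeddings}\label{sec:injective}

A few more coordinates distinguish the vertices at distance less than $R$, as in \cite[\S6]{BY25}.

\begin{corl}\label{corl:inj}
In the setting of Theorem~\ref{theo:main}, let $K\ge1$ be an integer and let $k:=\lceil b\log R/\log(K+1)\rceil$. There is an injective Borel map $f\colon V\to\Free(2^{\Z^{n+k}})$ that satisfies \ref{item:lower} and
\[
\dist_\infty(f(u),f(v))\,\le\,\max\{d(u,v),K\}\qquad\text{for all }u,v\in V.
\]
\end{corl}

\begin{proof}
Every ball of radius $R$ has at most $R^b\le(K+1)^k$ vertices. By Theorem~\ref{theo:KST}, there is a Borel map $c\colon V\to\{0,\ldots,K\}^k$ with $c(u)\ne c(v)$ whenever $0<d(u,v)\le R$. Let $\delta$ be the $\Z^{n-1}$-cocycle from \S\ref{sec:coarse}. The cocycle $(u,v)\mapsto(\delta(u,v),\,c(v)-c(u))$ vanishes only when $u=v$, and its norm lies between $\|\delta(u,v)\|_\infty$ and $\max\{d(u,v),K\}$. Apply Lemma~\ref{lemma:realize} to it.
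\end{proof}

The choice $K=\lceil R^b\rceil$ gives $k=1$ and recovers \cite[Theorem 1.8]{BY25}: an injective coarse embedding whose dimension is linear in the asymptotic growth rate. A graph of exact growth rate at most $\rho$, where $\rho\ge2$, is a $(2\rho,2)$-graph. The choice $K=1$ then recovers \cite[Theorem 1.10]{BY25}: an injective $1$-Lipschitz coarse embedding in dimension $O_\epsilon(\rho\log\rho)$.

\end{document}
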